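\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Herm}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title[Degree of Symmetric Word Equations]
{A Short Proof that Symmetric Word \\ Equations Have Brouwer Degree One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(X,B_1,\ldots,B_k)=P$ be a symmetric word equation in positive definite letters. Armstrong and Hillar proved that its real solutions are bounded and that its Brouwer degree is $1$. We derive this theorem from one trace inequality and a straight-line homotopy to a linear map, with no differentiation of words. The proof covers complex matrices as well. We also replace their computer-assisted proof of nonuniqueness in degree $6$ by an identity between $2\times2$ integer matrices. This identity disproves their conjecture of uniqueness for $2\times 2$ matrices when several coefficient letters are allowed.
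\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For positive numbers $b$ and $p$ and a positive integer $s$, the equation
\[ bx^s=p \]
has a positive root because its left side vanishes at $x=0$ and is large when $x$ is large. In this paper, we show that the same two reasons suffice for a matrix version of the equation. We begin with the terminology of \cite{AH}.

A word in the letters $X,B_1,\ldots,B_k$ is \emph{symmetric} if it reads the same in both directions. It is \emph{interlaced} if it contains $X$ and no two different letters $B_i$, $B_j$ are adjacent. The \emph{degree} of the word is the number of occurrences of $X$. Letters stand for $n\times n$ matrices over a fixed field $\F$, either $\R$ or $\C$. We write $\Herm$ for the real vector space of Hermitian $n\times n$ matrices over $\F$. The positive definite matrices form an open subset of $\Herm$.

\begin{defn}\label{def:eq}
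Let $S$ be an interlaced symmetric word, let $B_1,\ldots,B_k\in\Herm$ be positive definite, and let $P\in\Herm$ be positive semidefinite. We call $S(X,B_1,\ldots,B_k)=P$ a \emph{symmetric word equation}. Its \emph{solutions} are the positive semidefinite $X\in\Herm$ that satisfy it.
\end{defn}

A familiar instance is the Riccati equation $XBX=P$. Hillar and Johnson \cite{HJ} came to the general problem from a question about traces of words, recently answered by Garbe and Wei \cite{GW}. Using Brouwer's fixed point theorem and a limiting argument, Hillar and Johnson proved that solutions exist (even for positive real exponents of $X$), and they conjectured uniqueness. Lawson and Lim \cite{LL} confirmed this for words of degree at most five. Armstrong and Hillar then proved the following two theorems \cite[Theorems 1.4 and 1.5]{AH}. The second is their main result, and they proved it for $\F=\R$.

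\begin{thm}[Armstrong and Hillar]\label{thm:nonunique}
Some symmetric word equation of degree $6$ in real $3\times3$ matrices has more than one positive definite solution.
\end{thm}

\begin{thm}[Armstrong and Hillar]\label{thm:main}
The solutions of a symmetric word equation $f(X)=S(X,B_1,\ldots,B_k)=P$ form a bounded set. If $P$ is invertible, they all lie in a bounded open set $U\subset\Herm$ of positive definite matrices for which the Brouwer degree satisfies
\[ \deg(f,U,P)=1. \]
\end{thm}

As in \cite{AH}, existence and generic finiteness follow. We use the properties (D1)--(D3) of the degree listed in Section \ref{sec:degree}.

\begin{cor}
Fix $S$ and $B_1,\ldots,B_k$. The equation $f(X)=P$ has a solution for every positive semidefinite $P$. For almost every positive definite $P$, the number of solutions is finite and odd.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and (D3), the equation $f(X)=P+I/j$ has a solution $X_j$ for each $j\geq1$. The $X_j$ are bounded by Lemma \ref{lem:trace} below, and any limit point solves $f(X)=P$. By Sard's theorem, almost every $P$ is a regular value of $f$. For a positive definite regular value, (D2) writes $1$ as a finite sum of signs, one for each solution.
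\end{proof}

The only earlier proofs of Theorems \ref{thm:nonunique} and \ref{thm:main} that we know are those of \cite{AH}. There, the degree is found by deforming every $B_i$ to the identity. This requires a bound on solutions that is uniform in the coefficients, and it leaves the nonlinear map $X\mapsto X^s$. The Jacobi matrix of that map is then computed with Kronecker products and restricted to the symmetric matrices.

Our proof keeps the $B_i$ fixed and joins $f$ to a linear map by a line segment. The intermediate maps are no longer words, but they still send singular matrices to singular matrices and large ones to large ones, and nothing more is needed. The uniform bound and the whole analysis of $X^s$ drop out. From \cite[Lemmas 6.1 and 8.1]{AH} we retain the idea that boundedness comes from nonvanishing, homogeneity and compactness, although a cancellation rule replaces the block matrix computation used there and in \cite{HJ}. The straight-line homotopy is the classical device of Poincar\'e and Bohl. Our use of it is modeled on the well-known fact that a continuous self-map of a simplex preserving each face is onto (see, for instance, \cite[Theorem 10.1]{BEL}).

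In \cite{AH}, Theorem \ref{thm:nonunique} is deduced from Theorem \ref{thm:main} and the sign of a $36$-digit Jacobian found by computer, and no second solution is exhibited. We instead write down an equation with two diagonal solutions.

Section \ref{sec:degree} states the facts that we use from degree theory. The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:estimate} and \ref{sec:proof}. Section \ref{sec:nonunique}, which is independent of these, treats nonuniqueness.

\section{Properties of Brouwer Degree}\label{sec:degree}

Let $U$ be a bounded open subset of a finite-dimensional real vector space $V$. The Brouwer degree $\deg(f,U,y)$ is an integer defined for each continuous $f:\overline U\to V$ and each $y\in V\setminus f(\partial U)$. It has the following standard properties \cite{FG,Lloyd}.

\begin{enumerate}
\item[(D1)] If $(t,x)\mapsto f_t(x)$ is continuous on $[0,1]\times\overline U$ and $y\notin f_t(\partial U)$ for all $t$, then $\deg(f_0,U,y)=\deg(f_1,U,y)$.
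\item[(D2)] If $f$ is smooth and its derivative $df_x$ is invertible at each $x\in U$ with $f(x)=y$, then there are finitely many such $x$, and $\deg(f,U,y)$ is the sum of $\sgn\det df_x$ over them.
\item[(D3)] If $\deg(f,U,y)\neq0$, then $y\in f(U)$.
\end{enumerate}

The proof of Theorem \ref{thm:main} uses (D2) only for a linear map.

\section{An Estimate for Solutions}\label{sec:estimate}

Let $S$ be an interlaced symmetric word of degree $s$. Inserting identity matrices where necessary, we may write
\begin{equation}\label{eq:form}
f(X)=A_0\,g(X)\,A_0,\qquad g(X)=XA_1XA_2\cdots XA_{s-1}X.
\end{equation}
Each $A_j$ is a power of a single $B_i$ and is therefore positive definite. By symmetry, $A_j=A_{s-j}$ for $0<j<s$. Thus for $X\in\Herm$ we have $g(X)=ZDZ^*$, where $D$ is the middle factor of $g(X)$ (either $X$ or $A_{s/2}$) and $Z$ is the product of the factors to its left. In particular, $g$ maps $\Herm$ to itself and preserves positive semidefiniteness.

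\begin{lem}\label{lem:trace}
There is a constant $c>0$ such that every positive semidefinite $X$ satisfies
\[ \Tr g(X)\geq c\,(\Tr X)^s. \]
\end{lem}

\begin{proof}
If $A$ is positive definite and $XAXM=0$ for some matrix $M$, then $(XM)^*A(XM)=0$, and so $XM=0$. From an equality $g(X)=0$ we can therefore cancel $XA_1,\ldots,XA_{s-1}$ in turn, leaving $X=0$. Hence, on the compact set of positive semidefinite $X$ with $\Tr X=1$, the positive semidefinite matrix $g(X)$ is never zero, and its trace has a positive minimum $c$. The inequality follows because $g$ is homogeneous of degree $s$.
\end{proof}

\section{The Degree of a Symmetric Word Equation}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Q=A_0^{-1}PA_0^{-1}$, so that the equation reads $g(X)=Q$. By Lemma \ref{lem:trace}, every solution has $c(\Tr X)^s\leq\Tr Q$. This proves boundedness.

Now suppose that $P$ is invertible, so that $Q$ is positive definite. Choose $R$ so large that both $R$ and $cR^s$ exceed $\Tr Q$, and set
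\[ U=\{X\in\Herm : X \text{ is positive definite and } \Tr X<R\}. \]
This bounded open set contains $Q$. It also contains every solution, since $g(X)=Q$ forces $X$ to be invertible and $\Tr X<R$. For $0\leq t\leq1$, let
\[ g_t(X)=(1-t)X+t\,g(X). \]
A matrix $X\in\partial U$ is positive semidefinite, and it is either singular or of trace $R$. If $Xv=0$ with $v\neq0$, then $g_t(X)v=0$ by \eqref{eq:form}, whereas $Qv\neq0$. If $\Tr X=R$, then
\[ \Tr g_t(X)\geq(1-t)R+t\,cR^s>\Tr Q. \]
In both cases $g_t(X)\neq Q$.

The homotopy $A_0\,g_t(X)A_0$ therefore omits the value $P$ on $\partial U$. It joins the linear map $L(X)=A_0XA_0$ to $f$. In an orthonormal basis for which $A_0=\operatorname{diag}(a_1,\ldots,a_n)$, the map $L$ multiplies the $(i,j)$ entry by $a_ia_j>0$, so its determinant on $\Herm$ is positive. Since $L^{-1}(P)=Q\in U$, properties (D1) and (D2) give
\[ \deg(f,U,P)=\deg(L,U,P)=1.\qedhere \]
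\end{proof}

\section{Equations with Multiple Solutions}\label{sec:nonunique}

In this section $\F=\R$.

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Consider the interlaced symmetric word of degree $6$
\begin{equation}\label{eq:word}
f(X)=XB_1XB_2XB_3XB_2XB_1X
\end{equation}
with the positive definite coefficients
\[ B_1=\mat{1}{1}{1}{2},\qquad B_2=\mat{2}{-5}{-5}{17},\qquad B_3=\mat{89}{13}{13}{2}. \]
We have $f(X)=W(X)B_3W(X)^T$, where $W(X)=XB_1XB_2X$. For $X_0=\operatorname{diag}(2,1)$ and $Y_0=\operatorname{diag}(1,2)$, multiplication gives
\begin{align*}
W(X_0)&=\mat{-4}{14}{-12}{24}, & W(X_0)B_3&=\mat{-174}{-24}{-756}{-108},\\
W(Y_0)&=\mat{-8}{58}{-36}{252}, & W(Y_0)B_3&=\mat{42}{12}{72}{36},
\end{align*}
and therefore
\[ f(X_0)=f(Y_0)=\mat{360}{1512}{1512}{6480}. \]
Taking the direct sum of every matrix with $I_{n-2}$ gives an example of each size $n\geq2$, and in particular of size $3$.
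\end{proof}

\begin{rem}
The example is built by choosing $B_3$ last. The other matrices are selected so that
\[ M=W(X_0)^{-1}W(Y_0)=\frac13\mat{13}{-89}{2}{-13} \]
has determinant $1$ and trace $0$. Such an $M$ is similar to a rotation, so some positive definite $B_3$ satisfies $MB_3M^T=B_3$. This is exactly the condition $f(X_0)=f(Y_0)$.
\end{rem}

Both theorems are now proved. The example in \cite{AH} has one feature beyond the statement of Theorem \ref{thm:nonunique}: its word $XBX^2B^3X^2BX$ has a single coefficient letter, as in the original conjecture of \cite{HJ}. This too can be achieved by hand, by placing our example on the boundary of the cone of $3\times3$ positive semidefinite matrices.

\begin{prop}\label{prop:oneletter}
For some real $3\times3$ positive definite $B$, the map $F(X)=XBX^2B^2X^2BX$ is not injective on real positive definite matrices.
\end{prop}

\begin{proof}
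We first check that the $2\times2$ map \eqref{eq:word} has invertible derivative at $X_0$. By the product rule, $dW_{X_0}$ sends the matrix unit $E_{11}$ and the matrix $E_{12}+E_{21}$ to
\[ \mat{4}{-3}{-2}{-5}\quad\text{and}\quad\mat{-10}{46}{20}{8}. \]
Also $df_{X_0}(X_0)=6f(X_0)$ by homogeneity. Hence $df_{X_0}$ sends $E_{11}$, $E_{12}+E_{21}$ and $X_0$ to
\[ -24\mat{52}{93}{93}{-171},\qquad -24\mat{-53}{45}{45}{1332},\qquad 432\mat{5}{21}{21}{90}. \]
These are linearly independent: without the scalar factors, their upper triangular entries reduce modulo $5$ to the independent vectors $(2,3,4)$, $(2,0,2)$, $(0,1,0)$.

Next we construct $B$. Put $G=B_2^{1/2}$, $A=G^{-1}B_1G^{-1}$ and $C=\lambda G^{-1}B_3G^{-1}$, where $\lambda>0$ is the least number making $C-A^2$ positive semidefinite. Then $C-A^2$ is singular, so it equals $ww^T$ for some $w\in\R^2$. The map $h(X)=XAX^2CX^2AX$ satisfies $h(GXG)=\lambda Gf(X)G$. It thus takes the same value at $X_1=GX_0G$ and $Y_1=GY_0G$, and $dh_{X_1}$ is invertible. Let
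\[ B=\mat{A}{w}{w^T}{z}, \]
with $z$ large enough to make $B$ positive definite. The leading $2\times2$ blocks of $B$ and $B^2$ are $A$ and $C$, so $F(X\oplus0)=h(X)\oplus0$ for symmetric $2\times 2$ matrices $X$.

It remains to move the two solutions off the boundary. For symmetric $3\times3$ matrices $X$, let $\Phi(X)\in\R^6$ consist of $\det X$ and the five upper triangular entries of $F(X)$ other than the $(3,3)$ entry. Suppose that the derivative of $\Phi$ at $X_1\oplus0$ vanishes in the direction
\[ \mat{H}{u}{u^T}{\eta}. \]
The derivative of the determinant is $\eta\det X_1$, so $\eta=0$. The derivative of the first two entries in the last column of $F$ is then $X_1AX_1^2CX_1^2Au$, so $u=0$. The leading block now gives $dh_{X_1}(H)=0$, so $H=0$.

The inverse function theorem therefore applies to $\Phi$ at $X_1\oplus0$. Since $\Phi(X_1\oplus0)=\Phi(Y_1\oplus0)$, it provides, for small $\varepsilon>0$, symmetric matrices $X_\varepsilon$ with
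\[ \Phi(X_\varepsilon)=\Phi(Y_1\oplus\varepsilon),\qquad \lim_{\varepsilon\to0}X_\varepsilon=X_1\oplus0. \]
For small $\varepsilon$, the matrix $X_\varepsilon$ differs from $Y_1\oplus\varepsilon$. It is positive definite, because its leading $2\times2$ block is positive definite and its determinant is $\varepsilon\det Y_1>0$. Finally, $F(X_\varepsilon)$ and $F(Y_1\oplus\varepsilon)$ have the same determinant and agree outside the $(3,3)$ entry. The cofactor of that entry is positive, so the two matrices are equal.
\end{proof}

Armstrong and Hillar conjectured that solutions are always unique when $n=2$ \cite[Conjecture 11.5]{AH}, and they proved this for their word $XBX^2B^3X^2BX$. The word \eqref{eq:word} shows that the conjecture is false in the generality of Definition \ref{def:eq}. Our example does not decide the case of $2\times2$ matrices with a single coefficient letter.

\begin{thebibliography}{9}

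\bibitem{AH}
S. N. Armstrong and C. J. Hillar, \emph{Solvability of symmetric word equations in positive definite letters}, J. London Math. Soc. \textbf{76} (2007), 777--796. Numbering refers to arXiv:math/0507306.

\bibitem{BEL}
C. J. Bishop, A. Eremenko and K. Lazebnik, \emph{On the shapes of rational lemniscates}, arXiv:2407.14610.

\bibitem{FG}
I. Fonseca and W. Gangbo, \emph{Degree theory in analysis and applications}, Oxford University Press, New York, 1995.

\bibitem{GW}
F. Garbe and F. Wei, \emph{A characterization for spectral and trace positivity of matrix words}, arXiv:2605.02314.

\bibitem{HJ}
C. J. Hillar and C. R. Johnson, \emph{Symmetric word equations in two positive definite letters}, Proc. Amer. Math. Soc. \textbf{132} (2004), 945--953.

\bibitem{LL}
J. Lawson and Y. Lim, \emph{Solving symmetric matrix word equations via symmetric space machinery}, Linear Algebra Appl. \textbf{414} (2006), 560--569.

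\bibitem{Lloyd}
N. G. Lloyd, \emph{Degree theory}, Cambridge University Press, 1978.

\end{thebibliography}
\end{document}
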